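\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Spectral synthesis and adiabatic transformation of a dense soliton gas under attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of states of a soliton gas changes when the waves lose or gain power. We determine this change for the focusing nonlinear Schr\"odinger equation. When the power is multiplied by $\kappa$, so is the imaginary part of each eigenvalue, while the real part moves so as to keep an explicit dressed coordinate constant. We prove that this law defines a unique density of states for every $\kappa>0$ and every admissible initial gas, however dense. For the attenuation produced by a linearly widening channel, we give explicit multisoliton data and prove that the eigenvalues measured in the wavefield converge to the predicted distribution. For other damping profiles, the law follows from an exact formula for the mean eigenvalue drift and from the averaging assumptions of kinetic theory. The bound-state condensate of modulational instability turns into a condensate on a half-ellipse, which is a semicircle at half power.
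\end{abstract}

\maketitle

Wave groups in deep water and light pulses in fibers obey, to a first approximation, the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE). The inverse scattering transform (IST) \cite{ZS} labels each soliton of this equation by a conserved eigenvalue $\lambda=\beta+i\gamma$. An isolated soliton has amplitude $2\gamma$ and velocity $-2\beta$.

A soliton gas (SG) is a random field made of a macroscopic number of solitons. Its state is given by the density of states (DOS), which counts the eigenvalues per unit length in each part of the upper half-plane $\mathbb C_+$. The kinetic theory begun by Zakharov \cite{Zakharov} and extended to dense gases in \cite{ElKam,ElTovbis} describes how the DOS is carried through space. According to this theory, the DOS of a homogeneous gas never changes.

In experiments it does change. Suret {\it et al.} \cite{Suret} synthesized a dense SG in a water tank from a random-phase $N$-soliton solution \cite{Gelash18} and measured its DOS. They chose the eigenvalues, and the spatial density was the one that results from norming constants of unit modulus. They observed a slow drift of the DOS and called for a theory of SGs that includes perturbations. Fache {\it et al.} then isolated the effect of weak dissipation, in an electrical line \cite{FacheKdV} and in a fiber loop \cite{Fache}. In the loop, damping turned a bound-state gas into a gas with a semicircular spectrum, which the authors found no existing kinetic theory to explain.

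The closest theory is that of Koch, Caux and Bastianello \cite{Koch}. Building on \cite{BAC}, they obtained hydrodynamic equations for the 1D-NLSE with a slowly varying nonlinear coefficient, a problem equivalent to weak damping. Their equations are a semiclassical limit of Bethe-ansatz hydrodynamics and were tested numerically. Rigorous large-$N$ results, such as \cite{GGMN,GMM} for the 1D-NLSE and \cite{Doyon} for the Korteweg--de Vries equation, concern unperturbed dynamics. We know of no proof of a finite change of the DOS of a dense SG under attenuation, and of no explicit solution for the damped bound-state condensate.

In this Letter, we provide both. We show how to synthesize a gas with any admissible DOS, including its spatial density, and we determine the DOS that is measured after any finite loss of power in a widening channel. We then derive the same law for arbitrary weak damping, under assumptions stated below. Proofs are given in the Supplemental Material.

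We consider the equation
\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=-i\nu(t)\psi .
\end{equation}
In a tank, $t$ is the distance from the wavemaker and $x$ is the retarded time. The fraction of the power that remains is $\kappa(t)=\exp(-2\int_0^t\nu)$. The eigenvalues are those of the Zakharov--Shabat problem
\begin{equation}\label{zs}
\Phi_x=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}\Phi .
\end{equation}
Interactions enter through the phase-shift kernel and its primitive,
\begin{align}
G(\lambda,\lambda')&=\ln\left|\frac{\lambda-\lambda'^*}{\lambda-\lambda'}\right|,\nonumber\\
H(\lambda,\lambda')&=\int_{\beta'}^{\beta}G(b+i\gamma,\lambda')\,db .
\end{align}
By a DOS we mean a positive measure $u$ on a bounded subset of $\mathbb C_+$, with total density $0<n<\infty$. It is {\it admissible} if
\begin{equation}\label{adm}
\ell_u(\lambda)\equiv\gamma-\int G(\lambda,\lambda')\,du(\lambda')\ge0\quad\text{on }\mathbb C_+ .
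\end{equation}
This is the limit on the density implied by the nonlinear dispersion relation of a SG \cite{ElTovbis,KT}. A gas for which $\ell_u$ vanishes on the support of $u$ is called a condensate.

We attach to each eigenvalue the {\it dressed coordinate}
\begin{equation}\label{q}
q_u(\lambda)=\beta-\frac1\gamma\int H(\lambda,\lambda')\,du(\lambda'),
\end{equation}
which reduces to $\beta$ in a dilute gas. The product $\gamma q_u$ is a classical counterpart of the counting function of the Bethe--Takahashi equations used in \cite{Koch}. Let $\mu_u$ be the distribution of the pair $(\gamma,q_u)$ under $u$. Although $q_u$ depends on the whole gas, no information is lost in passing from $u$ to $\mu_u$.

\smallskip\noindent{\bf Theorem 1.} {\it The map $u\mapsto\mu_u$ is a bijection from the set of admissible DOS onto the set of finite, nonzero, positive measures on bounded subsets of $(0,\infty)\times\mathbb R$.}\smallskip

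Given an admissible $u_0$ and $\kappa>0$, there is therefore exactly one admissible $u_\kappa$ such that $\mu_{u_\kappa}$ is the image of $\mu_0\equiv\mu_{u_0}$ under
\begin{equation}\label{law}
(\gamma,q)\longmapsto(\kappa\gamma,q).
\end{equation}
We call Eq.~\eqref{law} the adiabatic law.

Our main result is that this law is obeyed by solutions of Eq.~\eqref{nls} with
\begin{equation}\label{channel}
\nu(t)=\frac{\eps}{2(1+\eps t)},\qquad \kappa(t)=\frac1{1+\eps t}.
\end{equation}
This is the attenuation due to spreading of the energy flux in a channel of breadth proportional to $1+\eps t$. The known lens transformation \cite{HY},
\begin{equation}\label{lens}
\psi(x,t)=\kappa\,e^{i\eps\kappa x^2/2}\,\varphi(\kappa x,\kappa t),
\end{equation}
gives a solution whenever $\varphi$ solves the undamped 1D-NLSE. It conserves the spectrum of $\varphi$, but not the local spectrum of $\psi$.

The gas is synthesized as follows. Draw independent pairs $(\gamma_j,q_j)$, $j\in\mathbb Z$, with law $\mu_0/n$. Choose an integer $J\le\eps^{-2}$ such that $\eps J\to\infty$ as $\eps\to0$. Let $\varphi$ be the solution with $N=2J+1$ solitons whose eigenvalues and norming constants are
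\begin{gather}
\zeta_j=b_j+i\gamma_j,\qquad b_j=\frac{\eps j}{2n},\qquad |j|\le J,\nonumber\\
|c_j|=\exp\left[4\gamma_j(b_j-q_j)/\eps\right].\label{recipe}
\end{gather}
The phases of the $c_j$ are independent and uniform.

The DOS is measured, as in \cite{Suret}, from the discrete spectra of finite records. Fix $\kappa>0$, take $t=(\kappa^{-1}-1)/\eps$, and cut an interval $X'\le\eps x\le X''$ into $K=\lfloor(X''-X')/\eps L\rfloor$ consecutive records $[x_k,x_k+L]$. We make two small adjustments to each record. We remove the known residual chirp by multiplying by $e^{-i\eps\kappa(x-x_k)^2/2}$. We also add at each end a rectangular pulse of length $1$, amplitude $\eps$ and independent uniform phase, which plays the role of a noise floor. Both adjustments vanish uniformly when $\eps L^2\to0$. The record is then extended by zero. Let $u^{\rm meas}$ be the counting measure of the eigenvalues of all $K$ records, with multiplicity, divided by $KL$.

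\smallskip\noindent{\bf Theorem 2.} {\it Let $u_0$ be admissible, $\kappa>0$ and $X'<X''$. Let $\eps\to0$ with $L/\ln(1/\eps)\to\infty$ and $\eps L\to0$. For almost every draw of the $(\gamma_j,q_j)$, and every continuous $f$ with compact support in $\mathbb C_+$,
\begin{equation}\label{main}
\left\langle\left|\int f\,du^{\rm meas}-\int f\,du_\kappa\right|\right\rangle\longrightarrow0 ,
\end{equation}
where brackets denote the average over the phases.}\smallskip

No assumption of low density or smoothness is made on $u_0$. The limit does not depend on the interval, so the gas is homogeneous at every distance. At $\kappa=1$, the theorem says that Eq.~\eqref{recipe} produces the requested DOS. Values $\kappa>1$ correspond to $t<0$ and, by time reversal, to the gain in a narrowing channel. Since the maps \eqref{law} form a group, one can also prescribe the DOS downstream: to obtain $u$ where the power ratio is $\kappa$, one launches $u_{1/\kappa}$.

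We now solve Eq.~\eqref{law} for bound-state gases, whose eigenvalues lie on the imaginary axis. For these $q=0$, by symmetry. Put
\begin{equation}
\kappa_c=\sup_{\lambda\in\mathbb C_+}\frac1\gamma\int G(\lambda,\lambda')\,du_0(\lambda')\le1 .
\end{equation}
The only bound state compatible with Eq.~\eqref{law} is the image of $u_0$ under $\lambda\mapsto\kappa\lambda$. Because $G$ is invariant under dilation, this image is admissible exactly when $\kappa\ge\kappa_c$. Hence the threshold is sharp. Down to $\kappa_c$ each eigenvalue follows the law of an isolated damped soliton \cite{KN}, and below $\kappa_c$ eigenvalues must leave the axis. The decaying solitons have then become too wide to remain at rest at the given density.

The most important example is the Weyl condensate,
\begin{equation}\label{weyl}
du_0=\frac{\gamma\,d\gamma}{\pi\sqrt{A^2-\gamma^2}},\qquad \beta=0,\quad0<\gamma<A,
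\end{equation}
which models the late stage of modulational instability of a wave of amplitude $A$ \cite{Gelash19}. It has $\kappa_c=1$. For every $0<\kappa<1$, the gas $u_\kappa$ is a condensate on a half-ellipse:
\begin{gather}
\lambda=(1-\kappa)A\cos\vartheta+i\kappa A\sin\vartheta,\nonumber\\
du_\kappa=\frac{A}{2\pi}\sin\vartheta\,d\vartheta,\qquad0<\vartheta<\pi.\label{ellipse}
\end{gather}
To verify this, call the measure \eqref{ellipse} $u$ and consider
\begin{equation}
\lambda(p)=(1-\kappa)p+\kappa\sqrt{p^2-A^2}.
\end{equation}
This Joukowski map sends $\mathbb C_+$ conformally onto the part of $\mathbb C_+$ outside the half-ellipse, with $p=A\cos\vartheta$ on the arc. Define $\ell=\im p(\lambda)$ outside the arc and $\ell=0$ inside. Then $\ell-\gamma$ is continuous and vanishes on the real axis and at infinity. Its Laplacian is the measure $|dp|=2\pi\,du$ on the arc. Thus $\ell_u=\ell\ge0$. By symmetry, $\gamma q_u=\int_0^\beta\ell(b+i\gamma)\,db$, and this vanishes on the arc because horizontal chords lie inside it. Finally, $\gamma/\kappa$ has the distribution \eqref{weyl}. Theorem 1 gives $u=u_\kappa$.

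At $\kappa=1/2$, Eq.~\eqref{ellipse} is the circular condensate of \cite{ElTovbis}, with radius $A/2$. Two condensates that were found as separate solutions of the dispersion relation thus lie on the same adiabat.

The damping in a fiber or a straight tank is constant rather than of the form \eqref{channel}. For arbitrary $\nu$ we have an exact formula for the drift. Let $(Y_1,Y_2)$ be the eigenfunction of Eq.~\eqref{zs} for a simple eigenvalue $\lambda_j$, and let $\xi_j=\int xY_1Y_2\,dx/\int Y_1Y_2\,dx$ be its complex position.

\smallskip\noindent{\bf Proposition 3.} {\it For a smooth, rapidly decaying solution of Eq.~\eqref{nls},
\begin{equation}\label{drift}
\frac{d\lambda_j}{dt}=-\nu\,(2\lambda_j+\dot\xi_j),
\end{equation}
where $\dot\xi_j$ is the rate of change of $\xi_j$ under the undamped flow. If the field at that instant is an $N$-soliton solution with independent uniform phases, the mean velocity $s_j=\langle\dot\xi_j\rangle$ is real, so that
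\begin{equation}\label{mean}
\langle\dot\gamma_j\rangle=-2\nu\gamma_j,\qquad\langle\dot\beta_j\rangle=-\nu(2\beta_j+s_j).
\end{equation}}

Damping therefore moves an eigenvalue sideways in proportion to the difference between its actual and free velocities. To integrate Eq.~\eqref{mean}, we make the usual assumptions of kinetic theory, which we do not prove: the phases stay random, fluctuations and radiation are negligible, and $s_j=s(\lambda_j)$ obeys the equation of state \cite{ElKam}
\begin{equation}\label{eos}
\gamma\,[2\beta+s(\lambda)]=\int G(\lambda,\lambda')\,[s(\lambda)-s(\lambda')]\,du(\lambda').
\end{equation}
The kernel $H$ is homogeneous of degree one, and $\partial_\beta H=-\partial_{\beta'}H=G$. Along two trajectories of Eq.~\eqref{mean}, then,
\begin{equation}
\dot H=-2\nu H-\nu\,[s(\lambda)-s(\lambda')]\,G .
\end{equation}
Also $d(\beta\gamma)/dt=-2\nu\beta\gamma-\nu\gamma(2\beta+s)$. In the derivative of $\gamma q_u=\beta\gamma-\int H\,du$, the terms containing $s$ cancel by Eq.~\eqref{eos}. This leaves $d(\gamma q_u)/dt=-2\nu\gamma q_u$, so $q_u$ is constant. Under these assumptions, Eq.~\eqref{law} holds for every weak damping profile.

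Equation \eqref{ellipse} then offers an explanation, with no adjustable parameter, of the semicircle reported in \cite{Fache}. It also predicts that the semicircle is a passing stage and flattens beyond half power. We have not compared it with the measured data. Under gain, Ref.~\cite{Fache} reports a bichromatic gas, whereas Eq.~\eqref{law} gives a dilated Weyl distribution, so the law does not account for that observation.

In summary, the DOS of a dense SG can be prescribed at the source and predicted after an arbitrary loss of power. The prediction is a theorem for a linearly widening channel, where it could be tested with the methods of \cite{Suret}. A proof for constant damping remains open, as does the effect of the higher-order nonlinear terms that dominated the drift in \cite{Suret}.

\begin{thebibliography}{99}
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
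\bibitem{Zakharov} V. E. Zakharov, Sov. Phys. JETP {\bf 33}, 538 (1971).
\bibitem{ElKam} G. A. El and A. M. Kamchatnov, Phys. Rev. Lett. {\bf 95}, 204101 (2005).
\bibitem{ElTovbis} G. El and A. Tovbis, Phys. Rev. E {\bf 101}, 052207 (2020).
\bibitem{Suret} P. Suret {\it et al.}, Phys. Rev. Lett. {\bf 125}, 264101 (2020); arXiv:2006.16778.
\bibitem{Gelash18} A. A. Gelash and D. S. Agafontsev, Phys. Rev. E {\bf 98}, 042210 (2018).
\bibitem{FacheKdV} L. Fache {\it et al.}, arXiv:2407.02874.
\bibitem{Fache} L. Fache, F. Copie, P. Suret and S. Randoux, Phys. Rev. Lett. (2025), doi:10.1103/hwpr-628r; arXiv:2503.13030.
\bibitem{Koch} R. Koch, J.-S. Caux and A. Bastianello, J. Phys. A {\bf 55}, 134001 (2022); arXiv:2110.14574.
\bibitem{BAC} A. Bastianello, V. Alba and J.-S. Caux, Phys. Rev. Lett. {\bf 123}, 130602 (2019).
\bibitem{GGMN} M. Girotti, T. Grava, K. D. T-R McLaughlin and J. Najnudel, arXiv:2411.17036.
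\bibitem{GMM} A. Gkogkou, G. Mazzuca and K. D. T-R McLaughlin, arXiv:2502.14749.
\bibitem{Doyon} B. Doyon, arXiv:2605.18093.
\bibitem{KT} A. Kuijlaars and A. Tovbis, Nonlinearity {\bf 34}, 7227 (2021).
\bibitem{HY} P. A. Horv\'athy and J.-C. Y\'era, arXiv:math-ph/9806017.
\bibitem{KN} D. J. Kaup and A. C. Newell, Proc. R. Soc. London A {\bf 361}, 413 (1978).
\bibitem{Gelash19} A. Gelash {\it et al.}, Phys. Rev. Lett. {\bf 123}, 234102 (2019).
\bibitem{LL} P. D. Lax and C. D. Levermore, Commun. Pure Appl. Math. {\bf 36}, 253 (1983).
\bibitem{KM} P. Kazakopoulos and A. L. Moustakas, arXiv:0706.3129.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}{\bf Supplemental Material}\end{center}

Section I proves Theorem 1, Sections II--IV prove Theorem 2, and Section V proves Proposition 3. The reduction of a large multisoliton problem to an obstacle problem goes back to Lax and Levermore \cite{LL}. The self-consistency condition in Section I is a continuum analogue of the semiclassical Bethe equations of \cite{Doyon}. Section IV follows the idea of the Thouless formula, applied to Eq.~\eqref{zs} in \cite{KM}.

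\section{Existence and uniqueness of the transformed density of states}

Let $\mu$ be a positive measure of mass $n$ on $(0,\Gamma]\times[-\Gamma,\Gamma]$. We use the elementary identities
\begin{equation}\label{Gid}
\Delta_zG(z,\lambda)=-2\pi\delta_\lambda,\quad
\int_{\mathbb R}G(z,b+i\gamma)\,db=2\pi\min(\im z,\gamma),\quad
H(z,\lambda)=\frac12\int_{\mathbb R}G(z,b+i\gamma)\sgn(b-\beta)\,db .
\end{equation}
For $h(z)=(\kappa\re z+c)\im z$, we look for $W$ and $\sigma$ such that
\begin{gather}
W(z)=h(z)-\frac12\iint G(z,b+i\gamma)\,\sigma(b,\gamma,q)\,db\,d\mu(\gamma,q),\label{W}\\
|\sigma|\le1,\qquad\sigma=\sgn[W(b+i\gamma)-\gamma q]\ \text{ almost everywhere where the bracket is nonzero.}\label{sig}
\end{gather}
The map $z\mapsto G(z,\cdot)$ is continuous from the closed half-plane to $L^1(db\,d\mu)$. Hence the functions \eqref{W} with $|\sigma|\le1$ are equicontinuous at each point. By Eq.~\eqref{Gid},
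\begin{equation}\label{Wbound}
|W-h|\le\pi n\min(\im z,\Gamma).
\end{equation}

\noindent{\bf Lemma 1.} {\it If $W_1$ and $W_2$ are solutions with the same $\mu$ and $\kappa$, and with $c_1\le c_2$, then $W_1\le W_2$. In particular $W$ is unique. The same holds if Eq.~\eqref{sig} is replaced by $\sigma=\tanh[(W-\gamma q)/\delta]$ with $\delta>0$.}

{\it Proof.} The difference $D=W_1-W_2$ is continuous, bounded above and zero on $\mathbb R$. Its Laplacian is the image of $\pi(\sigma_1-\sigma_2)\,db\,d\mu$ under $(b,\gamma,q)\mapsto b+i\gamma$. On the open set $\{D>0\}$ we have $\sigma_1\ge\sigma_2$. Thus $\max(D,0)$ is a bounded subharmonic function on $\mathbb C_+$ with zero boundary values, and it vanishes. $\square$

\medskip
{\it Proof of Theorem 1.} Take $h(z)=\re z\,\im z$.

We first prove injectivity. Let $u$ be admissible and put $P_u=\gamma q_u$. Since $|q_u-\beta|\le\pi n$, the measure $\mu=\mu_u$ has bounded support. Since $\partial_\beta P_u=\ell_u\ge0$, the function $P_u$ is nondecreasing in $\beta$. Let $k_{\gamma,q}$ be the conditional law of $\beta$ given $(\gamma,q_u)=(\gamma,q)$, and put
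\begin{equation}\label{k}
\sigma(b,\gamma,q)=\int\sgn(b-\beta)\,dk_{\gamma,q}(\beta).
\end{equation}
By Eq.~\eqref{Gid}, $(P_u,\sigma)$ satisfies Eq.~\eqref{W}. It satisfies Eq.~\eqref{sig} because $P_u$ is monotone and $k_{\gamma,q}$ is carried by the set where $P_u(\beta+i\gamma)=\gamma q$. By Lemma 1, $\mu$ determines $P_u$. It therefore determines $u=\Delta\partial_\beta P_u/2\pi$.

For surjectivity, let $\mu$ be given. The problem with $\tanh$ has a solution by the Schauder--Tychonoff theorem, applied to the continuous functions obeying Eq.~\eqref{Wbound} with the topology of locally uniform convergence. For $c>0$, the translate $W(z+c)$ solves the same problem with $h+c\im z$ in place of $h$. By Lemma 1, $W$ is nondecreasing in $\re z$, so $\sigma$ is nondecreasing in $b$.

Let $\delta\to0$ along a subsequence for which $\sigma$ converges weak-$*$. Then $W$ converges locally uniformly. The limit solves Eqs.~\eqref{W} and \eqref{sig}, and $W$ and $\sigma$ are still nondecreasing. By Eq.~\eqref{Wbound}, $\sigma=\pm1$ when $\pm(b-q)>\pi n$. Hence $\sigma$ has the form \eqref{k} for probability measures $k_{\gamma,q}$. These are carried by the set where $W(\beta+i\gamma)=\gamma q$, since $\sigma$ is locally constant in $b$ elsewhere.

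Let $u$ be the distribution of $\beta+i\gamma$ under $dk_{\gamma,q}\,d\mu$. It has bounded support, and $W=P_u$ by Eq.~\eqref{Gid}. Consequently $\mu_u=\mu$. Monotonicity of $W$ gives $\ell_u\ge0$ almost everywhere. The inequality then holds everywhere, because the subharmonic function $\ell_u$ is the limit of its averages over small disks. $\square$

\medskip
We will need one consequence. The kernel $G$ is invariant under dilations and real translations. Rescaling the problem solved by $P_{u_\kappa}$ shows that the solution for the measure $\mu_0$ and for
\begin{equation}\label{scaled}
h(z)=\kappa(\re z-X/2)\im z\qquad\text{is}\qquad W(z;X)=\kappa^{-1}P_{u_\kappa}\big(\kappa(z-X/2)\big).
\end{equation}

\section{$N$-soliton solutions with random phases}

We recall the dressing construction \cite{Gelash18}. Let $\zeta_1,\dots,\zeta_N\in\mathbb C_+$ be distinct, with imaginary parts $\gamma_j$, and let $v_j\in\mathbb C^2$ be nonzero. Define
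\begin{equation}
B_\zeta(z)=\frac{z-\zeta}{z-\zeta^*},\qquad
\chi_j(z)=I+\big(B_{\zeta_j}(z)-1\big)\frac{w_jw_j^\dagger}{|w_j|^2},\qquad
w_j=\chi_{j-1}(\zeta_j)\cdots\chi_1(\zeta_j)v_j ,
\end{equation}
and $M=\chi_N\cdots\chi_1$. The matrix $M$ does not depend on the order of the solitons or on the normalization of the $v_j$. It is unitary for real $z$, and $\det M=B\equiv\prod_jB_{\zeta_j}$. Now let $\Theta(z)=zy+z^2t'$ and choose
\begin{equation}\label{v}
v_j=(e^{\eta_j},e^{-\eta_j})^T,\qquad \eta_j=\theta_j+i\alpha_j=-i\Theta(\zeta_j)-\tfrac12\ln c_j .
\end{equation}
Then $\varphi(y,t')=2i\lim_{z\to\infty}zM_{12}$ is the $N$-soliton solution, and $\Phi=M\diag(e^{-i\Theta},e^{i\Theta})$ solves Eq.~\eqref{zs} with potential $\varphi$. Its columns $\Phi_\pm=e^{\mp i\Theta}Me_\pm$, where $e_\pm$ is the standard basis, satisfy $\Phi_+(\zeta_j)=-c_j\Phi_-(\zeta_j)$. This fixes our convention for $c_j$. At each $(y,t')$, the $\alpha_j$ are independent and uniform modulo $\pi$.

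A superscript $(j)$ indicates that soliton $j$ is omitted. The singular values of $\chi_j(z)$ are $1$ and $e^{-G(z,\zeta_j)}$. Placing soliton $j$ last, we obtain
\begin{equation}\label{remove}
0\le\ln|M^{(j)}(z)e_\pm|-\ln|M(z)e_\pm|\le G(z,\zeta_j).
\end{equation}
In this order, $w_j=a_j^++a_j^-$ with $a_j^\pm=e^{\pm\eta_j}M^{(j)}(\zeta_j)e_\pm$. The number $d_j=|\det(a_j^+,a_j^-)|=|B^{(j)}(\zeta_j)|$ is nonzero. Averaging over $\alpha_j$ alone, with the integral $\frac1{2\pi}\int_0^{2\pi}d\alpha/(A+C\cos\alpha)=(A^2-C^2)^{-1/2}$, gives
\begin{equation}\label{avg}
\left\langle|w_j|^{-2}\right\rangle_{\alpha_j}=\left[(|a_j^+|^2-|a_j^-|^2)^2+4d_j^2\right]^{-1/2}\le\frac1{2d_j}.
\end{equation}

The next lemma bounds the Green function of Eq.~\eqref{zs} by a power of $N$. It is what allows records only slightly longer than $\ln N$.

\medskip\noindent{\bf Lemma 2.} {\it For $y\le y'$, let $R(y,y';z)=|\Phi_+(y,z)|\,|\Phi_-(y',z)|/|B(z)|$. Then
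\begin{equation}\label{green}
\langle R(y,y';z)\rangle\le\Lambda(z)\equiv1+N+\sum_j\frac{\gamma_j}{|z-\zeta_j|}.
\end{equation}
The transfer matrix $T=\Phi(y')\Phi(y)^{-1}$ satisfies
\begin{equation}\label{transfer}
\left\langle\left|\,\ln\|T\|-\ln\frac{|\Phi_+(y',z)|}{|\Phi_+(y,z)|}\right|\right\rangle\le2\ln(1+2\Lambda(z)).
\end{equation}}

{\it Proof.} The matrix $\Phi_+(y,z)\Phi_-(y',z)^T/B(z)$ has norm $R$. It is meromorphic in $\mathbb C_+$, bounded at infinity because $y\le y'$, and of norm $1$ on $\mathbb R$. It has at most simple poles at the $\zeta_j$, with residues of norm $\rho_j(y,y')$. Subtracting the polar parts and applying the maximum principle gives
\begin{equation}
R\le1+\sum_j\rho_j(y,y')\left(\gamma_j^{-1}+|z-\zeta_j|^{-1}\right).
\end{equation}
The relation $\Phi_+(\zeta_j)=-c_j\Phi_-(\zeta_j)$ implies $\rho_j(y,y')^2=\rho_j(y,y)\rho_j(y',y')$. With soliton $j$ last, $\chi_j(\zeta_j)$ is the projection orthogonal to $w_j$, so $|\chi_j(\zeta_j)a_j^\pm|=d_j/|w_j|$. Also $|B'(\zeta_j)|=d_j/2\gamma_j$. Hence $\rho_j(y,y)=2\gamma_jd_j/|w_j|^2$, whose mean is at most $\gamma_j$ by Eq.~\eqref{avg}. The Cauchy--Schwarz inequality gives Eq.~\eqref{green}.

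Let $r=|\Phi_+(y')|/|\Phi_+(y)|\le\|T\|$. Cramer's rule gives $\|T\|\le rR(y,y)+R(y,y')$. Since $|B|\le|\Phi_+(y')||\Phi_-(y')|$, we also have $1/r\le R(y,y')$. Therefore
\begin{equation}
1\le\|T\|/r\le R(y,y)+R(y,y')^2\le[1+R(y,y)+R(y,y')]^2 ,
\end{equation}
and Jensen's inequality gives Eq.~\eqref{transfer}. $\square$

\medskip
Next let $\tau=\det(v_j^\dagger v_k\,C_{jk})$ with $C_{jk}=i/(\zeta_k-\zeta_j^*)$. This is the Gram determinant of the functions $r\mapsto v_je^{i\zeta_jr}$ in $L^2((0,\infty);\mathbb C^2)$. The identity
\begin{equation}
\left[1-B_{\zeta_1}(\zeta_j)^*B_{\zeta_1}(\zeta_k)\right]C_{jk}=C_{j1}C_{1k}/C_{11}
\end{equation}
shows that the Schur complement of the first entry is the same kind of matrix, built on the vectors $\chi_1(\zeta_j)v_j$. By induction,
\begin{equation}\label{tau}
\tau=\prod_j\frac{|w_j|^2}{2\gamma_j}.
\end{equation}
Regard the $\eta_j$ as free variables, and put $F(\theta)=\langle\ln\tau\rangle$ and $m_j=\frac12\partial F/\partial\theta_j$. A Gram determinant is the squared norm of an exterior product, which here is holomorphic in $\eta$. Thus $\ln\tau$ is plurisubharmonic, and its average $F$ over the imaginary parts is convex. Placing soliton $j$ last in Eq.~\eqref{tau} and using Eq.~\eqref{avg}, we find
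\begin{equation}\label{m}
m_j=\left\langle\frac{|a_j^+|^2-|a_j^-|^2}{\sqrt{(|a_j^+|^2-|a_j^-|^2)^2+4d_j^2}}\right\rangle .
\end{equation}
Since $d_j\le|a_j^+||a_j^-|$, the quantity being averaged lies between $\tanh E_j$ and $\sgn E_j$, where $E_j=\ln(|a_j^+|/|a_j^-|)$. In particular $|m_j|\le1$.

\medskip\noindent{\bf Lemma 3.} {\it Let $z\in\mathbb C_+$ not be an eigenvalue, and put $g_j=G(z,\zeta_j)$. Then
\begin{equation}\label{growth}
\langle\ln|M(z)e_\pm|\rangle=-\frac12\sum_jg_j(1\pm m_j)+r_\pm,\qquad0\le r_\pm\le\ln\Lambda(z),
\end{equation}
and the variance of $\ln|M(z)e_\pm|$ is at most $\sum_jg_j^2$.}

{\it Proof.} Add a soliton with eigenvalue $z$ and vector $e_+$, and evaluate Eq.~\eqref{tau} in two ways. Placed last, it multiplies $\tau$ by $|M(z)e_+|^2/(2\im z)$. Placed first, it contributes $1/(2\im z)$ and replaces each $v_j$ by $\diag(B_z(\zeta_j),1)v_j$. This replacement multiplies $|v_j|^2$ by a common factor $e^{-g_j}$, shifts $\theta_j$ by $-g_j/2$, and shifts $\alpha_j$ by a constant. Treating $e_-$ in the same way, we obtain
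\begin{equation}
2\langle\ln|M(z)e_\pm|\rangle=-\sum_jg_j+F(\theta\mp g/2)-F(\theta).
\end{equation}
Convexity of $F$ gives Eq.~\eqref{growth} with $r_\pm\ge0$. Adding the two signs gives $r_++r_-=\langle\ln R(y,y;z)\rangle\le\ln\Lambda(z)$. Finally, by Eq.~\eqref{remove}, changing one phase $\alpha_j$ changes $\ln|M(z)e_\pm|$ by at most $g_j$. The variance bound is then the Efron--Stein inequality. $\square$

\section{Macroscopic limit of the synthesized gas}

We now take the data \eqref{recipe}. By the strong law of large numbers, almost surely
\begin{equation}\label{lln}
\frac\eps2\sum_{|j|\le J}\delta_{(b_j,\gamma_j,q_j)}\longrightarrow db\,d\mu_0
\end{equation}
on compactly supported continuous functions. We fix a draw for which this holds. From here on, constants may depend on $n$, $\Gamma$, $\kappa$ and the compact sets considered, but not on $\eps$.

The point $x=X/\eps$, $t=(\kappa^{-1}-1)/\eps$ corresponds in Eq.~\eqref{lens} to $y=\kappa X/\eps$ and $t'=(1-\kappa)/\eps$. With $h$ as in Eq.~\eqref{scaled}, Eqs.~\eqref{recipe} and \eqref{v} give
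\begin{equation}\label{theta}
\eps\im\Theta(z)=\im z^2-2h(z),\qquad\eps\theta_j=-2\,[h(\zeta_j)-\gamma_jq_j].
\end{equation}
Define
\begin{equation}
W_\eps(z)=h(z)+\frac\eps4\sum_jG(z,\zeta_j)m_j,\qquad
\Psi_\eps(X,z)=\eps\ln|\Phi_+(\kappa X/\eps,z)|+\frac\eps2\sum_jG(z,\zeta_j)-\im z^2 .
\end{equation}
Only the first term of $\Psi_\eps$ depends on $X$.

\medskip\noindent{\bf Lemma 4.} {\it For every compact $Q\subset\mathbb C_+$, and uniformly for $X$ in bounded intervals,
\begin{equation}\label{limit}
\int_Q\big\langle|\Psi_\eps(X,z)+2W(z;X)|\big\rangle\,d^2z\longrightarrow0 .
\end{equation}}

{\it Proof.} It suffices to treat sequences $\eps\to0$ along which $X$ converges, and we are free to pass to subsequences.

{\it Step 1: compactness.} By Eq.~\eqref{lln} and $|m_j|\le1$, the measures $-\frac\eps2\sum_jm_j\delta_{(b_j,\gamma_j,q_j)}$ converge along a subsequence to $\sigma\,db\,d\mu_0$ with $|\sigma|\le1$. Define $W$ from $\sigma$ by Eq.~\eqref{W}. For bounded $z$,
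\begin{equation}\label{dom}
G(z,\zeta_j)\le\tfrac12\ln\left[1+C(\re z-b_j)^{-2}\right].
\end{equation}
As a function of $|\re z-b_j|$, the right side is decreasing, integrable and square integrable. Set aside the two terms of $W_\eps$ whose $b_j$ are nearest to $\re z$. Comparison with an integral shows that the other terms with $|\re z-b_j|<\delta$ or $|\re z-b_j|>1/\delta$ have a sum that tends to zero with $\delta$, uniformly in $\eps$. On the remaining range $G$ is jointly continuous. Apart from the two terms, therefore, $W_\eps\to W$ locally uniformly on the closed half-plane.

The two terms are $O(\eps\ln(1/\eps))$ in $L^1(Q)$, and also at the points $z_j=\zeta_j+\eps/4n$. Hence $W_\eps\to W$ in $L^1(Q)$, and $W_\eps(z_j)-W(\zeta_j)\to0$ uniformly for bounded $b_j$.

{\it Step 2: self-consistency.} Let $b_j$ be bounded, and put $D(z)=\ln|M(z)e_+|-\ln|M(z)e_-|$. Then $E_j=2\theta_j+D^{(j)}(\zeta_j)$. On the segment $[\zeta_j,z_j]$ we have $|z-\zeta_k|\ge\eps|k-j|/4n$ for $k\ne j$, and $|\nabla_zG(z,\zeta_k)|\le2/|z-\zeta_k|$. Therefore
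\begin{equation}
\sum_{k\ne j}|G(z_j,\zeta_k)-G(\zeta_j,\zeta_k)|=O(\ln N)=O(\ln(1/\eps)).
\end{equation}
The quantities $\ln\Lambda^{(j)}(\zeta_j)$, $\ln\Lambda^{(j)}(z_j)$, $\ln\Lambda(z_j)$ and $G(z_j,\zeta_j)$ are also $O(\ln(1/\eps))$.

We apply Lemma 3 to the system without soliton $j$ at $\zeta_j$ and at $z_j$, then use Eq.~\eqref{remove}, and then apply Lemma 3 to the full system at $z_j$. Up to errors $O(\ln(1/\eps))$, this gives
\begin{equation}
\langle D^{(j)}(\zeta_j)\rangle\simeq\langle D^{(j)}(z_j)\rangle\simeq\langle D(z_j)\rangle\simeq-\sum_kG(z_j,\zeta_k)m_k .
\end{equation}
Together with Eq.~\eqref{theta} and Step 1, it follows that
\begin{equation}
\eps\langle E_j\rangle=-4\,[W(\zeta_j)-\gamma_jq_j]+o(1),
\end{equation}
uniformly for bounded $b_j$. By Lemma 3 and Eq.~\eqref{dom}, the variance of $\eps E_j$ is $O(\eps)$. Chebyshev's inequality and Eq.~\eqref{m} now show that $m_j+\sgn[W(\zeta_j)-\gamma_jq_j]\to0$, uniformly on compact sets where the bracket does not vanish. Thus $\sigma$ satisfies Eq.~\eqref{sig}. By Lemma 1, $W$ is the function \eqref{scaled}, whichever subsequence was chosen.

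{\it Step 3: conclusion.} Equations \eqref{growth} and \eqref{theta} give $\langle\Psi_\eps\rangle=-2W_\eps+\eps r_+$. Since $\int_Q\Lambda\,d^2z=O(N)$, Jensen's inequality gives
\begin{equation}\label{logL}
\int_Q\ln(1+2\Lambda)\,d^2z=O(\ln(1/\eps)).
\end{equation}
Hence $\eps r_+\to0$ in $L^1(Q)$. By Lemma 3 and Eq.~\eqref{dom}, the variance of $\Psi_\eps$ has integral $O(\eps)$ over $Q$. This proves Eq.~\eqref{limit}. $\square$

\section{Inverse scattering transform analysis of the records}

{\it Proof of Theorem 2.} The measures involved are positive, so by approximation we may take $f$ smooth. Put $X_k=\eps x_k$.

After removal of the chirp, record $k$ equals $\kappa e^{i\kappa X_kx}\varphi(\kappa x,\kappa t)$ times a constant phase. Gauge away the exponential and rescale $x$. Up to diagonal unitary factors on each side, the transfer matrix $T_k(\lambda)$ of the record is then that of $\varphi$ on $[\kappa x_k,\kappa x_{k+1}]$ at
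\begin{equation}\label{shift}
z=\lambda/\kappa+X_k/2 .
\end{equation}

A pulse of length $1$ and value $a$, with $|a|=\eps$, has the transfer matrix
\begin{equation}
S=I\cos\omega+\frac{\sin\omega}{\omega}\begin{pmatrix}-i\lambda&a\\-a^*&i\lambda\end{pmatrix},\qquad\omega^2=\lambda^2+\eps^2 .
\end{equation}
On the support of $f$ and for small $\eps$, $|S_{11}|$ is bounded above and below, and so are $|S_{12}|/\eps$ and $|S_{21}|/\eps$. The eigenvalues of the completed record are the zeros in $\mathbb C_+$ of the entire function $A_k=(S'T_kS)_{11}$, where $S$ and $S'$ belong to the two pulses.

The function $A_k$ is affine in each of two independent uniform phase factors. Its four coefficients are the four entries of $T_k$, each multiplied by a number of modulus between $C^{-1}\eps^2$ and $C$. By Jensen's formula, applied to each phase in turn, the mean of $\ln|A_k|$ over the pulses is at least the logarithm of the largest coefficient modulus. Also $|A_k|\le C\|T_k\|$. Therefore
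\begin{equation}\label{dither}
\big\langle\big|\ln|A_k|-\ln\|T_k\|\big|\big\rangle=O(\ln(1/\eps)).
\end{equation}

The sum of $f$ over the zeros of $A_k$ equals $\frac1{2\pi}\int\Delta f\,\ln|A_k|\,d^2\lambda$. We insert Eqs.~\eqref{dither}, \eqref{transfer} and \eqref{logL}, and change variables by Eq.~\eqref{shift}. With $\Omega(X,z)=\frac{\kappa^2}{2\pi}(\Delta f)(\kappa(z-X/2))$, the result is
\begin{equation}\label{sum}
\int f\,du^{\rm meas}=\frac1{\eps KL}\sum_k\int\Omega(X_k,z)\left[\Psi_\eps(X_{k+1},z)-\Psi_\eps(X_k,z)\right]d^2z+\mathcal E,\qquad
\langle|\mathcal E|\rangle=O\!\left(\frac{\ln(1/\eps)}{L}\right).
\end{equation}
Here $\eps KL\to X''-X'$. The functions $\Omega(X_k,\cdot)$ are supported in a common compact subset of $\mathbb C_+$, and $\sum_k\sup_z|\Omega(X_{k+1},z)-\Omega(X_k,z)|$ is bounded. Summation by parts and Lemma 4 thus allow us to replace $\Psi_\eps$ by $-2W$, with an error that tends to zero in mean absolute value.

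By Eq.~\eqref{scaled}, $-2\,\partial_XW(z;X)=\ell_{u_\kappa}(\kappa(z-X/2))$, which is locally bounded. Since $X_{k+1}-X_k=\eps L\to0$, the right side of Eq.~\eqref{sum} converges to
\begin{equation}
\frac1{X''-X'}\int_{X'}^{X''}\!dX\int\Omega(X,z)\,\ell_{u_\kappa}(\kappa(z-X/2))\,d^2z
=\frac1{2\pi}\int\Delta f\;\ell_{u_\kappa}\,d^2\lambda=\int f\,du_\kappa .\qquad\square
\end{equation}

\section{Drift of the eigenvalues under arbitrary damping}

{\it Proof of Proposition 3.} Write $\lambda=\lambda_j$ and $U=\psi Y_2^2+\psi^*Y_1^2$. The Zakharov--Shabat operator is symmetric for the bilinear form $\int(Y_1\tilde Y_2+Y_2\tilde Y_1)\,dx$. First-order perturbation theory gives
\begin{equation}
\delta\lambda=-\frac{i\int(\delta\psi\,Y_2^2+\delta\psi^*\,Y_1^2)\,dx}{2\int Y_1Y_2\,dx}.
\end{equation}
The undamped flow leaves $\lambda$ fixed, and the damping adds $-\nu\psi$ to $\psi_t$. Hence
\begin{equation}\label{ldot}
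\frac{d\lambda}{dt}=\frac{i\nu}{2}\,\frac{\int U\,dx}{\int Y_1Y_2\,dx}.
\end{equation}
Under the undamped flow, the eigenfunction may be evolved by the second Lax equation,
\begin{equation}
Y_t=\begin{pmatrix}-i\lambda^2+\frac i2|\psi|^2&\lambda\psi+\frac i2\psi_x\\-\lambda\psi^*+\frac i2\psi_x^*&i\lambda^2-\frac i2|\psi|^2\end{pmatrix}Y .
\end{equation}
Equation \eqref{zs} gives $(Y_1Y_2)_x=\psi Y_2^2-\psi^*Y_1^2$ and $U_x=\psi_xY_2^2+\psi_x^*Y_1^2+2i\lambda(Y_1Y_2)_x$. Combining these,
\begin{equation}
(Y_1Y_2)_t=\partial_x\left(\tfrac i2U+2\lambda Y_1Y_2\right).
\end{equation}
Multiplying by $x$ and integrating, we find $\dot\xi_j=-2\lambda-\frac i2\int U\,dx/\int Y_1Y_2\,dx$. Comparison with Eq.~\eqref{ldot} proves Eq.~\eqref{drift}.

For the second statement, we apply Section II directly to $\psi$, with soliton $j$ last. The vectors $w=a_j^++a_j^-$ and $\tilde w=a_j^+-a_j^-$ solve Eq.~\eqref{zs} at $\lambda_j$ for the potential with soliton $j$ omitted. Their Wronskian is a nonzero constant. The eigenfunction $\chi_j(\lambda_j)a_j^+$ is a constant multiple of $(-w_2^*,w_1^*)^T/|w|^2$. For $Z=w^\dagger\tilde w/|w|^2$, Eq.~\eqref{zs} gives
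\begin{equation}
Z_x=4\gamma_j\,(w_2\tilde w_1-w_1\tilde w_2)\,\frac{w_1^*w_2^*}{|w|^4},
\end{equation}
which is a constant multiple of $Y_1Y_2$. Since $Z\to\pm1$ exponentially as $x\to\pm\infty$, it follows that $\xi_j=\frac12\int xZ_x\,dx$.

By Eq.~\eqref{tau}, $Z=\frac12(\partial_{\theta_j}-i\partial_{\alpha_j})\ln\tau$, so $\langle Z\rangle=m_j$. Therefore $\langle\xi_j\rangle=\frac12\int x\,\partial_xm_j\,dx$ is real. The undamped flow only translates the phases, so this holds at all times along that flow. Thus $\langle\dot\xi_j\rangle$ is real, and averaging Eq.~\eqref{drift} gives Eq.~\eqref{mean}. $\square$

\end{document}
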